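# The Complexity of Forward Induction in Signaling and Extensive-Form Games

Claude

*Autonomous unpublished manuscript*

## Abstract

*Forward induction*, introduced by Kohlberg and Mertens (1986), asks a player to read an unexpected move as a deliberate one whenever possible. In signaling games it amounts to the *never-a-weak-best-response* (NWBR) criterion, which implies the intuitive criterion, D1 and D2. Equilibria passing these tests are classically obtained from strategic stability, under generic payoffs. To our knowledge, the complexity of finding one has remained open.

We prove that computing an exact NWBR equilibrium of a signaling game is $\mathsf{PPAD}$-complete, for arbitrary payoffs and even when the sender has hidden actions. The main tool is an efficiently computable score that decides which types tremble. It avoids both classical routes, finding a stable component and pruning types, each of which we show to be $\mathsf{NP}$-hard (the first under randomized reductions). A score of the same kind proves that forward-induction equilibria exist in every finite extensive-form game with perfect recall.

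The tractable case ends there. The problem becomes $\mathsf{NP}$-hard if the criterion is iterated, as in universal divinity, or if messages are observed with noise.

## 1 Introduction

A sequential equilibrium can rest on almost any interpretation of a move that it predicts will never be made. In signaling games this freedom supports many implausible outcomes. Forward induction (Kohlberg and Mertens, 1986) limits it: an observer should attribute a deviation to someone who could have had a reason to make it. The resulting tests of Cho and Kreps (1987) and Banks and Sobel (1987) have become standard in the economics of information.

The complexity of refinements based on *backward* induction is now well understood. Perfect and quasi-perfect equilibria are no harder to compute than Nash equilibria (Miltersen and Sørensen, 2010; Etessami, 2021), and Zhang, Anagnostides, Fragkia, Balcan and Sandholm (2026) proved the same for proper equilibria of extensive-form games. These results do not provide forward induction. For example, the unintuitive outcome of the beer–quiche game is proper.

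Forward induction poses a different difficulty. The admissible beliefs depend on the very outcome that they must support. Moreover, deciding whether a type could have a reason to deviate requires a search over all mixed best responses of the receiver, which form a union of exponentially many simplices. The classical existence proof handles the circularity by passing to a strategically stable set, and it suggests no efficient reduction.

### 1.1 Our results

We determine the complexity of forward induction in signaling games: it is exactly that of Nash equilibrium in bimatrix games.

**The stability and pruning barriers.** We first show that neither classical route can be followed efficiently.

**Theorem 1.1** (Informal; see Theorems 3.1 and 3.3). *In signaling games, finding an equilibrium in a stable component is $\mathsf{NP}$-hard under randomized reductions, and deciding whether a type survives NWBR is $\mathsf{NP}$-complete.*

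**Beyond signaling games.** Govindan and Wilson (2009) defined forward induction for general games. We prove that their definition can always be satisfied, but that doing so is hard just outside the signaling model.

**Theorem 1.2** (Informal; see Theorems 3.4 and 4.1). *Every finite game with perfect recall has a forward-induction equilibrium. Computing one is $\mathsf{NP}$-hard in signaling games with noisy messages. Without noise, computing an equilibrium that passes the iterated NWBR test is $\mathsf{NP}$-hard.*

**Special case: two responses.** Our positive results adapt the main idea of Zhang et al. (2026). To avoid sorting exponentially many strategies, they score each sequence by the best value attainable conditional on playing it, and let the trembles follow the scores. We keep this design and change the score.

Suppose that the receiver has two actions after an unsent message, each optimal under some belief. A response is then a number $\lambda\in[0,1]$. Let $g_t(\lambda)$ be the gain of type $t$ from deviating to the message, and let $G=\max_t g_t$. Type $t$ survives NWBR if some response makes it indifferent while tempting no type, that is, if $g_t(\lambda)=G(\lambda)=0$ for some $\lambda$. Define

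$$\gamma(t)=\max_{\lambda\in[0,1]}\min\{g_t(\lambda),-G(\lambda)\}.$$

This score is continuous in the equilibrium payoffs. It is never positive, and it vanishes exactly on the surviving types. Let only the types with the highest score tremble. At a fixed point, the receiver's belief then mixes trembling types with types that are indifferent. If any type survives NWBR, all of these do.

The general case needs three further steps.

1. With many actions, the analogous score is $\mathsf{NP}$-hard to compute. However, we need only *some* surviving types. We find them on a connected one-dimensional skeleton of the set of best responses.
2. The skeleton must contain the current response, so it moves with the fixed point. We choose its segments in fixed directions, which keeps the score piecewise linear.
3. The trembles must be removed exactly. The scores depend only on the receiver's strategy, so we keep that strategy and repair the sender's with one linear program.

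**Theorem 1.3** (Main result, informal; see Theorem 5.3). *Computing an exact NWBR equilibrium of a signaling game is $\mathsf{PPAD}$-complete. The same holds for the intuitive criterion, D1 and D2.*

### 1.2 Related work

Cho and Kreps (1987) and Banks and Sobel (1987) showed that stable outcomes of generic signaling games pass their tests. The decomposition of a belief into a tremble and a mixture of indifferent types comes from their analysis. Govindan and Wilson (2009) proved that invariant sequential outcomes of generic two-player games satisfy forward induction. Man (2012) proved existence, for a modified definition, in generic games with any number of players. We know of no earlier existence theorem for the Govindan–Wilson definition in all finite games.

The closest algorithmic work is the pivoting method of Wilson (1992) for simply stable sets, and the enumeration method of Vermeulen and Jansen (2005) for stable sets. Both operate on a bimatrix game, whereas the normal form of a signaling game is exponentially large. Govindan and Wilson (2025) note the difficulty of checking stability and suggest forward induction as one practical substitute. Our results give this suggestion a complexity-theoretic basis. Recent classifications of quasi-strict equilibria (Hansen and Nie, 2026) and positive-index equilibria (Kontogiannis et al., 2026) concern different selection principles.

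Ranking trembles goes back to Myerson (1978). Fudenberg and He (2021) and Milgrom and Mollner (2021) compare trembles across players. From Zhang et al. (2026) we take the overall plan: a conditional score for each sequence, a piecewise linear fixed-point problem, and a singly exponentially small perturbation that is later removed. The last step also follows Farina and Gatti (2017). Our hardness proofs borrow the simulation of complementarity conditions by games (McLennan and Tourky, 2010; Mehta, 2018) and the selector argument of Selman (1979).

## 2 Preliminaries

We write $\Delta(S)$ for the distributions on $S$, $e_a$ for the point mass at $a$, and $[c]_+=\max\{c,0\}$.

### 2.1 Signaling and extensive-form games

**Definition 2.1.** A *signaling game* consists of:

1. a finite set of types with a positive prior $p$;
2. a finite set $\Sigma$ of *moves*, where move $\sigma$ belongs to a type $t(\sigma)$ and emits a message $m(\sigma)$;
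3. a finite set $A_m$ of receiver actions for each message $m$;
4. payoffs $u(\sigma,a)$ for the sender and $v(\sigma,a)$ for the receiver, for $a\in A_{m(\sigma)}$.

The moves of type $t$ form a nonempty set $\Sigma_t$, and those emitting $m$ form a nonempty set $\Sigma_m$. The sender learns the type and picks a move. The receiver observes only the message and picks an action.

The game is *ordinary* if each type has exactly one move per message. We then identify $\Sigma_m$ with the set of types. In general, several moves of one type may emit the same message, which models hidden actions. Outside-option games and money-burning games are examples with a single type.

Strategies are $x\in\prod_t\Delta(\Sigma_t)$ and $y\in\prod_m\Delta(A_m)$, and beliefs are $\mu_m\in\Delta(\Sigma_m)$. The triple $(x,y,\mu)$ is a *sequential equilibrium* if $x$ uses only optimal moves against $y$, each $y_m$ is a best response to $\mu_m$, and $\mu_m$ follows Bayes' rule whenever $m$ is sent with positive probability.

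Let $R_m\subseteq\Delta(A_m)$ be the set of mixed actions that are best responses to some belief. Given $y$, define

$$U_t=\max_{\sigma\in\Sigma_t}u(\sigma,y_{m(\sigma)}),\qquad g_\sigma(r)=u(\sigma,r)-U_{t(\sigma)},\qquad G_m(r)=\max_{\sigma\in\Sigma_m}g_\sigma(r).$$

Here $r\in\Delta(A_m)$ and $\sigma\in\Sigma_m$. Note that $G_m$ is convex and that $G_m(y_m)\le0$.

**Definition 2.2** (NWBR). A *witness* for $\sigma\in\Sigma_m$ is a response $r\in R_m$ with $g_\sigma(r)=G_m(r)=0$. A sequential equilibrium is an *NWBR equilibrium* if the following holds for every unsent message $m$: if some move in $\Sigma_m$ has a witness, then $\mu_m$ is supported on moves that have witnesses.

Now consider a finite extensive-form game with perfect recall. A belief at an information set is a distribution over the pure strategies of Nature and the other players that allow the set to be reached. A behavioral profile $b$ with beliefs $\mu$ is *consistent* if $(b,\mu)$ is a limit of pairs induced by fully mixed profiles. It is a *weakly sequential equilibrium* if, in addition, at each information set that its owner's strategy does not exclude, every action used begins an optimal continuation. An *outcome* is a distribution over leaves.

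**Definition 2.3** (Govindan and Wilson, 2009). A pure strategy is *relevant* for an outcome $o$ if, in some weakly sequential equilibrium with outcome $o$, it is optimal at every information set that it does not exclude. An information set is relevant if some profile of relevant strategies allows it to be reached. A *forward-induction equilibrium* is a weakly sequential equilibrium whose beliefs, at all information sets relevant for its outcome, are confined to relevant strategies of the other players.

**Remark 2.4.** The two definitions agree in signaling games. Fixing the outcome fixes each $U_t$, and any belief at an unsent message $m$ is consistent. So the responses to $m$ that support the outcome are exactly the $r\in R_m$ with $G_m(r)\le0$. Hence a move in $\Sigma_m$ occurs in a relevant strategy exactly when it has a witness. Any belief on such moves is induced by trembles to relevant strategies that depart from equilibrium play at a single type.

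Finally, a closed set of equilibria is *stable* if it is minimal with the following property: every game obtained by imposing sufficiently small, fully mixed trembles has an equilibrium near the set. Some connected component of Nash equilibria always contains a stable set (Kohlberg and Mertens, 1986). We call such a component *stable*.

### 2.2 Representation and computational considerations

Games are given explicitly, with rational data. A *piecewise linear circuit* uses $+$, $-$, $\max$, $\min$, rational constants, and multiplication by rational constants. Finding an exact rational fixed point of such a circuit from $[0,1]^N$ to itself is $\mathsf{PPAD}$-complete (Etessami and Yannakakis, 2010).

As in Zhang et al. (2026), a search problem is in $\mathsf{PPAD}$ if it reduces to this one. Remark 5.4 shows that our solutions also carry efficiently checkable certificates. No problem in $\mathsf{PPAD}$ is $\mathsf{NP}$-hard, even under Turing reductions, unless $\mathsf{NP}=\mathsf{coNP}$.

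## 3 Hardness of stability, pruning and iteration

The games in this section have two messages. *Out* gives both players $0$. After *In*, the receiver responds with a mixed action $r$. We say that a type *enters* if it sends In.

### 3.1 Stable components

**Theorem 3.1** (Hardness of stability). *Finding an equilibrium in a stable component of an ordinary signaling game is $\mathsf{NP}$-hard under randomized reductions.*

*Proof.* By Valiant and Vazirani (1986), it suffices to distinguish unsatisfiable CNF formulas from those with exactly one satisfying assignment. Let $\varphi$ be one of the two. For a vector $d$ indexed by literals, with $d_{\neg\ell}=-d_\ell$, put

$$s(d)=\min\Big\{\min_\ell|d_\ell|,\ \min_C\max_{\ell\in C}[d_\ell]_+\Big\},\qquad \Phi_\ell(d)=2\min\{s(d),[d_\ell]_+\},$$

where $C$ ranges over clauses. If the positive coordinates of $d$ form a complete satisfying assignment, then $s(d)=\min_\ell|d_\ell|>0$. Otherwise $s(d)=0$.

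Since $\max\{a,b\}=a+[b-a]_+$, a polynomial-size network computes $\Phi$. Its hidden gates are $q_k=[F_k]_+$, where $F_k$ is a linear form in $d$ and earlier hidden gates. Its outputs $F_\ell$ are linear forms in $d$ and the hidden gates. Choose $c\ge1$, of polynomial bit length, so that errors of at most $e$ at the hidden gates change each output by at most $ce$.

Add a gate $q_\ell$ for each output and an input $\theta_\ell$ for each literal, and substitute

$$d_\ell=q_\ell+\theta_\ell-q_{\neg\ell}-\theta_{\neg\ell}.$$

Let $K$ be the total number of gates. Put $c_k=c$ for hidden gates and $c_k=1$ for output gates.

The game has one type for each gate and each input, with a uniform prior. The variables $q_k$ and $\theta_\ell$ are their entry probabilities. The receiver picks action $0$ or a gate.

- Input types get $-1$ from entering.
- Gate type $k$ gets $r(k)-1/(K+1)$ from entering.
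- Action $0$ pays the receiver $0$. Action $k$ has unnormalized expected payoff $c_k(F_k-q_k)$. This is a linear form in $(q,\theta)$, so it defines valid payoffs.

Consider an equilibrium in which In is sent, and let $\nu\ge0$ be the receiver's best unnormalized payoff. If $q_k>0$, then $r(k)>0$, so action $k$ is optimal. Therefore

$$q_k=[F_k-\nu/c_k]_+\qquad\text{for every gate }k.\tag{1}$$

Suppose that $\varphi$ is unsatisfiable. Then $\Phi\equiv0$, so the choice of $c$ gives $F_\ell\le\nu$, and hence $q_\ell=0$, at every output. Input types do not enter, so $d=0$. By (1) and induction, all hidden gates vanish too. Thus In is not sent after all, and every equilibrium pools on Out.

Suppose that $\varphi$ has a unique satisfying assignment $\alpha$. For $\delta\in[0,1)$, replace the sender's strategy with probability $\delta$ by the one in which exactly the input types of the literals in $\alpha$ enter. Then $\theta=\delta\mathbf 1_\alpha$, and (1) still holds. We claim that whenever In is sent in equilibrium, some gate type chooses to enter with probability one.

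Otherwise $r(k)\le1/(K+1)$ for every gate $k$. Then $r(0)>0$, so $\nu=0$ and $q_\ell=\Phi_\ell(d)$. There are two cases.

- If $s(d)=0$, all $q_\ell$ vanish, which gives $s(d)=\delta$. Then $\delta=0$ and $q=0$, so In is not sent.
- If $s(d)>0$, the positive coordinates of $d$ form $\alpha$, and $d_\ell=2s(d)+\delta$ for all $\ell\in\alpha$. Then $s(d)=2s(d)+\delta$, which is impossible.

This proves the claim. With $\delta=0$, it shows that the equilibria pooling on Out form a union of components. With any small $\delta>0$, it shows that all perturbed equilibria are bounded away from them. By upper hemicontinuity, the same holds for nearby fully mixed trembles, so none of these components is stable.

An equilibrium in a stable component therefore pools on Out exactly when $\varphi$ is unsatisfiable. ∎

### 3.2 Pruning, iteration and noise

The remaining lower bounds use one game, $\Gamma(\varphi_1,\varphi_2)$. Here $\varphi_1$ and $\varphi_2$ are CNF formulas on disjoint sets of $n$ variables. There is a type for each literal and each clause, and there are *targets* $t_1,t_2$ and *markers* $s_1,s_2$. The prior is uniform.

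The receiver's actions are $0$, $b_1$, $b_2$ and the literals.

- Action $0$ always pays the receiver $1$.
- Action $b_j$ pays $2$ against $t_j$, and $0$ otherwise.
- Action $\ell$ pays $n$ against type $\ell$, $-n$ against type $\neg\ell$, and $0$ otherwise.

The sender's payoffs from entering are as follows.

| Type | Action $\ell$, a literal of $\varphi_j$ | Action $b_j$ | Any other action |
|---|---|---|---|
| Target $t_j$ | $1$ | $-1$ | $-1$ |
| Clause $C$ of $\varphi_j$ | $3-4n\cdot\mathbf 1[\ell\in C]$ | $-1$ | $-1$ |
| Marker $s_j$ | $-1$ | $1$ | $-1$ |
| Literal | $-1$ | $-1$ | $-1$ |

**Lemma 3.2.** *Every equilibrium of $\Gamma(\varphi_1,\varphi_2)$ pools on Out. Literal types have no witness, and both markers have one. Target $t_j$ has a witness if and only if $\varphi_j$ is satisfiable.*

*Proof.* Literal types always lose by entering, so they never enter and have no witness. If In were sent, literal actions would therefore earn $0$ and not be played. Then targets and clause types would stay out. The receiver would play $0$, and the markers would stay out too, a contradiction.

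For marker $s_j$, the response $\frac12e_0+\frac12e_{b_j}$ is a witness. It is optimal under the belief $\frac12e_{t_j}+\frac12e_{s_j}$.

Let $\rho$ be the mass that $r$ puts on literals of $\varphi_j$. Then

$$g_{t_j}(r)=2\rho-1,\qquad g_C(r)=4\rho-1-4n\sum_{\ell\in C}r(\ell)$$

for each clause $C$ of $\varphi_j$. If $g_{t_j}(r)\ge0$ and no clause type gains, then the support of $r$ meets every clause of $\varphi_j$. Under any belief, the payoffs of actions $\ell$ and $\neg\ell$ sum to zero, so they cannot both be optimal. Hence for $r\in R_{\mathrm{In}}$ the support extends to a satisfying assignment.

Conversely, let $\alpha$ satisfy $\varphi_j$. Under the uniform belief on the literal types of $\alpha$, action $0$ and all actions in $\alpha$ are optimal. The response with mass $\frac12$ on $0$ and $\frac1{2n}$ on each literal of $\alpha$ is a witness for $t_j$. ∎

**Theorem 3.3** (Hardness of pruning). *Given a sequential equilibrium of an ordinary signaling game, it is $\mathsf{NP}$-complete to decide whether a given type has a witness at a given unsent message. It is also $\mathsf{NP}$-complete to decide whether the equilibrium is NWBR.*

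*Proof.* In $\Gamma(\varphi_1,\varphi_2)$, take pooling on Out, the response $0$, and the belief $\frac12e_{t_1}+\frac12e_{s_1}$. By Lemma 3.2, $t_1$ has a witness, and this equilibrium is NWBR, exactly when $\varphi_1$ is satisfiable.

For membership, guess the support of a witness. One linear program checks that these actions are simultaneously optimal under some belief, and another finds the witness. The absence of all witnesses at a message can be checked in polynomial time (Remark 5.4). ∎

The test can be repeated. For an unsent message $m$, put $J_0=\Sigma_m$. Let $J_{k+1}$ consist of the moves in $J_k$ that have a witness which is optimal under a belief on $J_k$. If there are none, put $J_{k+1}=J_k$. An equilibrium passes the *iterated test* if each such $\mu_m$ is supported on $\bigcap_kJ_k$.

Universal divinity (Banks and Sobel, 1987) iterates D2 in the same way. There a witness needs only $g_\sigma(r)\ge0$ and $g_{\sigma'}(r)\le0$ for $\sigma'\ne\sigma$. The following proof applies to both versions.

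**Theorem 3.4** (Hardness of computation). *The following problems are $\mathsf{NP}$-hard under Turing reductions, on instances that have solutions:*

1. *computing a sequential equilibrium of an ordinary signaling game, with its beliefs, that passes the iterated test;*
2. *computing the strategies of a forward-induction equilibrium of a signaling game with noisy messages.*

*Proof.* We show that either solution yields a *selector*: an index $j$ such that $\varphi_j$ is satisfiable whenever exactly one of the two formulas is. A selector solves SAT. Given a formula, compare the two formulas obtained by adding the unit clause for one variable or for its negation. Keep the selected formula, and repeat with the next variable. This preserves satisfiability and ends with a complete assignment, which we check.

(1) Use $\Gamma(\varphi_1,\varphi_2)$. By Lemma 3.2, $J_1$ contains both markers and no literal type, and it contains $t_j$ exactly when $\varphi_j$ is satisfiable. Under beliefs on $J_1$, literal actions are never optimal. So targets and clause types have no second-round witness.

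Marker $s_j$ has a second-round witness exactly when $t_j\in J_1$, because $b_j$ can be optimal only if $t_j$ has positive weight. Thus, if only $\varphi_j$ is satisfiable, then $J_2=\{s_j\}$. The only response to this type is $0$, so the iteration stops there and the belief reveals $j$. In all cases some marker remains, and a belief on it supports pooling on Out. So a solution exists.

(2) Modify the game as follows. When a target enters, with probability $\frac12$ the receiver sees a new message $h$ instead of In. At $h$, the receiver guesses which target entered and earns $1$ if correct, while the sender gets $0$. This halves the gains of the targets, and the proof of Lemma 3.2 is unchanged.

So every equilibrium pools on Out, and a relevant strategy in which $t_j$ enters exists exactly when $\varphi_j$ is satisfiable. If only $\varphi_j$ is satisfiable, then $h$ is relevant, the belief there is concentrated on $t_j$, and the receiver guesses $j$. A solution exists by Theorem 4.1. ∎

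## 4 Scoring trembles

### 4.1 Existence in all finite games

We begin with a score that is simple to define, although not efficient to compute.

**Theorem 4.1.** *Every finite extensive-form game with perfect recall has a forward-induction equilibrium.*

*Proof.* Consistent pairs $(b,\mu)$ form a compact set. Weak sequential rationality is a closed condition, since an action used at a non-excluded information set is also used there by all nearby profiles. Optimality of a fixed pure strategy is closed in $\mu$. Therefore the set $O_s$ of outcomes for which a pure strategy $s$ is relevant is compact.

Let $D(s,o)=\min\{1,\operatorname{dist}(o,O_s)\}$, with value $1$ if $O_s$ is empty. This function is continuous in $o$, and it vanishes exactly when $s$ is relevant for $o$.

Fix a small $\epsilon>0$. For a mixed profile $\lambda$ with outcome $o(\lambda)$, put

$$\eta(s)=\epsilon\exp\big(-D(s,o(\lambda))/\epsilon\big).$$

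Map $\lambda$ to the set of profiles that give every strategy $s$ probability at least $\eta(s)$, with equality unless $s$ is a best response to $\lambda$. This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point $\lambda^\epsilon$, which is fully mixed.

Let $\epsilon\to0$ along a sequence on which the best-response sets $B_i$ are constant, and the induced behavioral profiles and beliefs converge to some $(b,\mu)$. Let $o$ be the outcome of $b$.

A best response to a fully mixed profile is optimal at every information set that it does not exclude. So each $s\in B_i$ has this property under $\mu$. Strategies outside $B_i$ have vanishing probability. Hence each action used by $b_i$ at a non-excluded information set is used there by a member of $B_i$ that does not exclude the set. It follows that $(b,\mu)$ is a weakly sequential equilibrium, and that all members of $B_i$ are relevant for $o$.

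An irrelevant strategy thus has probability exactly $\eta(s)$. This is at most $\exp(-\kappa/\epsilon)$ for some constant $\kappa>0$ and all small $\epsilon$. A relevant strategy has probability at least $\eta(s)$, and $\epsilon\log\eta(s)\to0$. So every profile of relevant strategies becomes infinitely more likely than every profile containing an irrelevant one. At each relevant information set, $\mu$ is therefore confined to relevant strategies. ∎

### 4.2 An efficient score for signaling games

By Theorem 3.3, an efficient score cannot recognize all moves with witnesses unless $\mathsf P=\mathsf{NP}$. It is enough to recognize at least one.

**Theorem 4.2.** *Given a signaling game, one can construct in polynomial time a piecewise linear circuit that maps $y$ to scores $\gamma(\sigma)\le0$. For every message $m$ with $y_m\in R_m$:*

1. *every $\sigma\in\Sigma_m$ with $\gamma(\sigma)=0$ has a witness;*
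2. *if $G_m(r)\ge0$ for some $r\in R_m$, then some $\sigma\in\Sigma_m$ has $\gamma(\sigma)=0$.*

*In particular, if some move in $\Sigma_m$ has a witness, then every maximizer of $\gamma$ on $\Sigma_m$ has one.*

We prove this in the rest of the section. Fix $m$ and write $A_m=\{1,\dots,k\}$. Let $A^+$ be the set of actions that are optimal under some belief. Write $a\sim b$ if $a$ and $b$ are optimal under a common belief, allowing $a=b$. Linear programming computes both $A^+$ and $\sim$.

For $r\in\Delta(A_m)$ and actions $a,b$, consider the segment

$$[r;\,b\to a]=\{r+\lambda(e_a-e_b):0\le\lambda\le r(b)\},$$

which transfers the mass of $b$ to $a$. We use two families of segments $I$, each with an *activation value* $\kappa_I$.

- **Edges.** For each pair $a\sim b$, take $I=[e_b;\,b\to a]$ and $\kappa_I=0$.
- **Connectors.** For each pair $a,b$, let $r^{a,b}$ be obtained from $y_m$ by moving the mass of actions $1,\dots,b-1$ to $a$. Take $I=[r^{a,b};\,b\to a]$ and $\kappa_I=y_m(a)-1/k$.

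There are at most $2k^2$ segments. Call $I$ *active* if $\kappa_I\ge0$. The *skeleton* is the union of the active segments.

**Lemma 4.3.** *If $y_m\in R_m$, then the skeleton is a connected subset of $R_m$. It contains $y_m$, and it contains $e_a$ for every $a\in A^+$.*

*Proof.* Every edge lies in $R_m$, since all mixtures of actions optimal under one belief are optimal under that belief.

The graph $(A^+,\sim)$ is connected. Indeed, the sets of beliefs under which the individual actions of $A^+$ are optimal are closed and nonempty, and they cover $\Delta(\Sigma_m)$. If the graph were disconnected, they would split this simplex into two disjoint nonempty closed sets.

For fixed $a$, the connectors with $b=1,\dots,k$ form a path from $y_m$ to $e_a$. They are active exactly when $y_m(a)\ge1/k$, which holds for at least one $a$. In that case $a$ lies in the support of $y_m$, and so does the support of every point on the path. Hence the path lies in $R_m$ and ends at a vertex of the graph. ∎

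Define

$$\gamma(\sigma)=\max_I\ \min\Big\{\kappa_I,\ \max_{r\in I}\min\{g_\sigma(r),-G_m(r)\}\Big\}.\tag{2}$$

Since $g_\sigma\le G_m$, the innermost minimum is at most $0$, with equality exactly when $g_\sigma(r)=G_m(r)=0$. Thus $\gamma(\sigma)\le0$, with equality exactly when the skeleton contains such a point $r$.

**Lemma 4.4.** *The score (2) is computed from $y$ by a piecewise linear circuit of polynomial size.*

*Proof.* The values $U_t$ are maxima of linear functions of $y$. The starting point, the length parameter $L=r(b)$ and the activation value of each segment are affine in $y$. So the inner maximum in (2) has the form

$$\max_{0\le\lambda\le L}\ \min_j\,(\alpha_j+\beta_j\lambda),$$

with $|\Sigma_m|+1$ indices $j$. Each $\alpha_j$ is computed by a piecewise linear circuit. Each slope $\beta_j$ is a constant of the form $\pm(u(\sigma',a)-u(\sigma',b))$.

This maximum is at least $c$ exactly when the system $0\le\lambda\le L$, $\alpha_j+\beta_j\lambda\ge c$ is feasible. Comparing each lower bound on $\lambda$ with each upper bound shows that the maximum equals the least of the following quantities:

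$$\alpha_j\quad(\beta_j\le0),\qquad \alpha_j+\beta_jL\quad(\beta_j>0),\qquad \frac{|\beta_l|\alpha_j+\beta_j\alpha_l}{\beta_j+|\beta_l|}\quad(\beta_j>0>\beta_l).$$

Each is a linear combination of the $\alpha_j$ and $L$ with constant coefficients. The remaining operations in (2) are maxima and minima. ∎

*Proof of Theorem 4.2.* Lemma 4.4 gives the circuit. Part 1 holds because the skeleton lies in $R_m$.

For part 2, let $r\in R_m$ satisfy $G_m(r)\ge0$. By convexity, some action $a$ in the support of $r$ has $G_m(e_a)\ge0$, and this action lies in $A^+$. We also know that $G_m(y_m)\le0$. The skeleton is connected and contains both $y_m$ and $e_a$, so it contains a point $r'$ with $G_m(r')=0$. Any move $\sigma$ attaining the maximum in $G_m(r')$ has $\gamma(\sigma)=0$. ∎

## 5 Computing forward-induction equilibria of signaling games

We now let the scores choose the trembles. For $\epsilon>0$, an *$\epsilon$-scored equilibrium* is a triple $(x,y,z)$, with $z\in\prod_m\Delta(\Sigma_m)$, such that:

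1. $x$ uses only optimal moves against $y$;
2. each $z_m$ is supported on the maximizers of $\gamma$ on $\Sigma_m$;
3. each $y_m$ is supported on the actions $a$ that maximize $\sum_{\sigma\in\Sigma_m}w(\sigma)v(\sigma,a)$, where

$$w(\sigma)=p(t(\sigma))\,x(\sigma)+\epsilon z(\sigma).$$

**Lemma 5.1.** *For every rational $\epsilon>0$, an $\epsilon$-scored equilibrium exists, and computing one exactly is in $\mathsf{PPAD}$.*

*Proof.* Each condition says that a probability vector $q$ is supported on the maximizers of a vector $f$. By Theorem 4.2, each $f$ is computed from $(x,y,z)$ by a piecewise linear circuit.

Such a condition is equivalent to $q=\Pi(q+f)$, where $\Pi$ is Euclidean projection onto the simplex. We have $\Pi(c)_j=[c_j-\theta]_+$, where $\theta=\max_l(S_l-1)/l$ and $S_l$ is the sum of the $l$ largest entries of $c$. A sorting network therefore computes $\Pi$ by a piecewise linear circuit.

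Map a point of the cube to the product of simplices by blockwise projection, and then apply $q\mapsto\Pi(q+f)$ in every block. The fixed points of this circuit are exactly the $\epsilon$-scored equilibria. One exists by Brouwer's theorem. ∎

**Lemma 5.2.** *Given a signaling game, one can compute in polynomial time a rational $\epsilon>0$ such that any rational $\epsilon$-scored equilibrium yields, in polynomial time, an exact NWBR equilibrium.*

*Proof.* Let $(x,y,z)$ be $\epsilon$-scored. Consider the linear program that minimizes $\xi\ge0$ over sender strategies $x'$ using only optimal moves against $y$, subject to

$$\sum_{\sigma\in\Sigma_m}p(t(\sigma))\,x'(\sigma)\big(v(\sigma,a)-v(\sigma,a')\big)\ge-\xi\tag{3}$$

for all $m$, all $a$ in the support of $y_m$, and all $a'\in A_m$.

The strategy $y$ determines which constraints appear, but all coefficients come from the game. By Cramer's rule, the optimum is therefore either $0$ or at least $2^{-B}$, where $B$ is a polynomial in the size of the game that does not depend on $y$ or $\epsilon$.

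Let $V=\max|v(\sigma,a)|$. By condition 3, the strategy $x$ is feasible with $\xi=2\epsilon V$. So for $\epsilon=2^{-B}/(2V+1)$ the optimum is $0$. Compute an optimal $x'$.

If $x'$ sends $m$, define $\mu_m$ by Bayes' rule. Then (3) says that $y_m$ is a best response to $\mu_m$. Otherwise let $\mu_m$ be proportional to $w$ on $\Sigma_m$. This is well defined because $w$ has total mass at least $\epsilon$ there, and $y_m$ is a best response by condition 3. Thus $(x',y,\mu)$ is a sequential equilibrium. In particular, $y_m\in R_m$ for every $m$.

Since $y$ is unchanged, so are the gains, the witnesses and the scores. Let $m$ be unsent under $x'$, suppose that some move in $\Sigma_m$ has a witness, and let $\mu_m(\sigma)>0$. There are two cases.

- If $x(\sigma)>0$, then $\sigma$ is optimal against $y$. So $g_\sigma(y_m)=G_m(y_m)=0$, and $y_m$ is a witness for $\sigma$.
- If $z(\sigma)>0$, then $\sigma$ maximizes $\gamma$ on $\Sigma_m$, and it has a witness by Theorem 4.2.

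Hence $(x',y,\mu)$ is an NWBR equilibrium. ∎

**Theorem 5.3.** *Every signaling game with rational data has a rational NWBR equilibrium, and computing one is $\mathsf{PPAD}$-complete. Hardness holds already for Nash equilibria of ordinary signaling games with two messages. Consequently, in ordinary signaling games, computing an equilibrium that satisfies the intuitive criterion, D1 or D2 is also $\mathsf{PPAD}$-complete.*

*Proof.* Existence and membership follow from Lemmas 5.1 and 5.2. Appendix A shows that NWBR implies the other criteria.

For hardness, consider the following problem. Given a rational $K\times K$ matrix $M$ with entries in $[2,3]$, find a distribution $\pi$ supported on the indices $k$ that minimize $(M\pi)_k$. This asks for a symmetric equilibrium of a symmetric game with costs $M$. It is $\mathsf{PPAD}$-hard by Chen, Deng and Teng (2009) and the standard symmetrization of bimatrix games.

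Build a game with messages Out and In as in Section 3. The types and the actions are both $0,\dots,K$, and the prior is uniform. Type $0$ gets $1$ from entering, and type $k\ge1$ gets $r(k)-1/(K+1)$. Action $0$ pays the receiver $0$. Action $k\ge1$ pays $1$ against type $0$ and $-M_{kj}$ against type $j\ge1$.

In any Nash equilibrium, type $0$ enters. Let $q_j$ be the entry probability of type $j\ge1$. The payoff of action $k\ge1$ is then a common positive multiple of $1-(Mq)_k$. If $r(k)>1/(K+1)$, then $q_k=1$ and this payoff is negative, a contradiction. Hence $r(0)>0$, which gives $Mq\ge\mathbf 1$, and in particular $q\ne0$.

If $q_k>0$, then $r(k)>0$, and so $(Mq)_k=1$. Thus $\pi=q/\sum_jq_j$ solves the given instance. ∎

**Remark 5.4** (Certificates). Consider a sequential equilibrium and an unsent message $m$. By Theorem 4.2, no move in $\Sigma_m$ has a witness exactly when all scores on $\Sigma_m$ are negative. This can be checked in polynomial time. Otherwise, our reduction finds a witness for every move in the support of $\mu_m$: either $y_m$ or a point of the skeleton. With these witnesses attached, its output is verifiable in polynomial time.

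## 6 Conclusions and future research

In signaling games, forward induction is as easy to compute as Nash equilibrium, although both stability and the exact pruning of types are hard. The reason is that trembles need to reach only some of the surviving types, and connectivity supplies such types at the same message. This is no longer enough when the test is iterated or when a move can produce several messages. Existence, on the other hand, requires neither generic payoffs nor any restriction on the game tree.

Several questions remain. The lower bounds of Theorem 3.4 concern behavior off the equilibrium path, and we have not determined the complexity of finding only the *outcome* in those two settings. We also give no matching upper bound for general extensive-form games. Finally, can the reduction in Theorem 3.1 be made deterministic?

## A Relations between the signaling criteria

For completeness, we verify the implications used in Theorem 5.3, which are due to Cho and Kreps (1987). Fix an NWBR equilibrium of an ordinary signaling game and an unsent message $m$.

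If $G_m<0$ throughout $R_m$, then every type loses from deviating under every best response, and none of the criteria restricts beliefs. Otherwise, Theorem 4.2 shows that some type has a witness. So $\mu_m$ is supported on types with witnesses.

**D1 and D2.** Criterion D2 deletes type $t$ if, at every $r\in R_m$ with $g_t(r)\ge0$, some other type gains strictly. Criterion D1 deletes $t$ if one and the same type gains strictly at all such $r$. A witness for $t$ rules out both deletions, so $\mu_m$ satisfies both criteria.

**The intuitive criterion.** This criterion deletes $t$ if $g_t(e_a)<0$ for all $a\in A^+$. It rejects the equilibrium if some type gains strictly against every pure best response to beliefs on the remaining types.

A witness for $t$ is a mixture of actions in $A^+$ with average gain zero, so $t$ is not deleted. Hence $y_m$ is a best response to a belief on the remaining types. Since $G_m(y_m)\le0$, each type has nonpositive gain against some action in the support of $y_m$. The equilibrium is therefore not rejected.
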